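\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{warn}[thm]{Warning}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\PSh}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Rig}{\mathbf{Rig}}
\newcommand{\RigRel}{\mathbf{RigRel}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
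\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Match}{Match}

\begin{document}
\title[Localizations of compact closed categories]{Strict Duality and Localizations of Compact Closed Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetric monoidal $\infty$-categories with duals are localizations of ordinary categories with duals: this happens precisely when the dimension of every object is \emph{strict}. With $(3,1)$-categories in place of ordinary categories there is no condition, and one obtains an equivalence of homotopy theories.

As applications, we characterize the $K$-theory spectra of compact closed categories, and we show that a finite spectrum is dualizable in some point-set model of stable homotopy theory if and only if its Euler characteristic is $0$ or $1$.
\end{abstract}

\maketitle

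\section*{Introduction}

\emph{Duality} in symmetric monoidal categories is the common source of traces, transfers, and Euler characteristics \cite{DP}. An ordinary symmetric monoidal category in which every object has a dual is called \emph{compact closed} \cite{KL}; for symmetric monoidal $\infty$-categories we use the word \emph{rigid}. Some rigid $\infty$-categories visibly come from compact closed categories: perfect complexes over a commutative ring are obtained from bounded complexes of finitely generated projective modules by inverting the quasi-isomorphisms. In other cases, like Spanier--Whitehead duality, the duals only appear after the weak equivalences have been inverted.

\emph{Rectification} of the symmetric monoidal structure alone is always possible. Thomason \cite{Tho} showed that symmetric monoidal categories model all connective spectra, a result later refined in \cite{Man,Len}. Building on the theorem of Barwick and Kan \cite{BK} that relative categories model $\infty$-categories, Arakawa \cite{Ara} proved the same in the symmetric monoidal setting, and Nikolaus and Sagave \cite{NS} presented every presentably symmetric monoidal $\infty$-category by a symmetric monoidal model category.

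None of these constructions controls duals. This leaves open which rigid $\infty$-categories are localizations of compact closed categories, and in particular whether Thomason's theorem holds for categories with duals. The closest earlier work we know of is due to Steinebrunner \cite{Ste}, who computed the classifying space of the free compact closed category on one object and found that it differs from $QS^0$, its $\infty$-categorical counterpart. Sharma \cite{Sha} strictified coherently compact closed structures on ordinary categories, but without inverting morphisms. In the present paper we answer both questions.

\subsection*{Strict dimensions}
The dimension of a dualizable object $X$ is a point of the $E_\infty$-monoid $\End(\one)$. It is the value on the circle of a one-dimensional field theory, so rotating the circle extends it to a map $BS^1\to\End(\one)$, see \cite{LurTFT,TV}. We call $X$ \emph{$2$-strict} if this map is homotopic to a constant map. We call it \emph{$1$-strict} if in addition there is an $E_\infty$-map $\mathbb N\to\End(\one)$ sending $1$ to $\dim X$. For $n\ge3$, every dualizable object is \emph{$n$-strict}. Writing `$n$-category' for $(n,1)$-category, our main result is:

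\begin{introthm}\label{A}
Let $n\ge1$. A small rigid $\infty$-category is a symmetric monoidal localization of a rigid $n$-category if and only if all of its objects are $n$-strict. In particular, it is a localization of a compact closed category if and only if all of its objects are $1$-strict.
\end{introthm}

The conditions concern one object at a time, and no compatibility between different objects is required. They hold whenever $\End(\one)$ is discrete. Thus the perfect complexes on any quasi-compact quasi-separated scheme are a localization of a compact closed category, whether or not the scheme has enough vector bundles. For $n=3$ we can say more:

\begin{introthm}\label{B}
Passing to the localization exhibits the $\infty$-category of small rigid $\infty$-categories as a localization of the $\infty$-category of small rigid $3$-categories with weak equivalences.
\end{introthm}

\subsection*{A Thomason Theorem with duals}
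Let $\theta\colon\Sigma\Sigma^\infty_+BS^1\to\mathbb S$ be the circle transfer. Specializing the above to $\infty$-groupoids yields:

\begin{introthm}\label{C}
A connective spectrum $E$ is the $K$-theory of a compact closed category if and only if for every $x\colon\mathbb S\to E$ the composite $x\theta$ factors through the canonical map $\Sigma\Sigma^\infty_+BS^1\to\Sigma H\mathbb Z$. For rigid $2$-categories the same holds with $\Sigma\mathbb S$ in place of $\Sigma H\mathbb Z$. Finally, $K$-theory exhibits connective spectra as a localization of rigid $3$-categories.
\end{introthm}

Compact closed categories therefore realize all connected spectra and all connective $MU$-modules, but not $\mathbb S$, $ko$, or $\mathit{tmf}$. The sphere is not even realized by a rigid $2$-category, so the number $3$ in Theorems~\ref{B} and~\ref{C} is optimal.

\subsection*{Point-set Spanier--Whitehead duality}
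Lewis \cite{Lew} showed that no point-set category of spectra has all the formal properties one might hope for. For duality we find the exact limit of what is possible. Call an object of a symmetric monoidal model category with cofibrant unit \emph{strictly dualizable} if it is cofibrant and has a cofibrant dual in the underlying ordinary category.

\begin{introthm}\label{D}
In any such model of the symmetric monoidal $\infty$-category of spectra, every strictly dualizable object has Euler characteristic $0$ or $1$. Conversely, there is a simplicial, combinatorial, left proper model in which every finite spectrum of Euler characteristic $0$ or $1$ has a strictly dualizable representative.

More generally, every stable presentably symmetric monoidal $\infty$-category that is rigidly compactly generated has such a model in which $X\oplus\Sigma X$ has a strictly dualizable representative for every compact $X$.
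\end{introthm}

\subsection*{Method}
We build the compact closed category by attaching cells over the given $\infty$-category. The difficulty is to stay within ordinary categories. In the presence of duals, new morphisms combine into closed string diagrams, and every symmetry of such a diagram creates a loop in a mapping space. We avoid this by attaching only morphisms that run from old objects to newly created ones. Every occurrence of a new morphism in a diagram is then tied to its own boundary point, so the symmetric groups permute these occurrences freely. A similar freeness makes symmetric powers homotopical in positive model structures, see \cite{MMSS}, \cite{SS}, and \cite[Section~2.1]{Len}. The only new closed diagrams are bare circles, and their symmetries account for the strictness conditions.

\subsection*{Outline}
Section~\ref{sec:strict} introduces strict objects. In Section~\ref{sec:cells} we compute the mapping spaces of our cell attachments (Theorem~\ref{thm:normal}). Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:loc}, and Theorems~\ref{C} and~\ref{D} in Section~\ref{sec:app}. The appendix contains the localization criterion we use.

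\subsection*{Conventions}
An \emph{$n$-category} is an $\infty$-category with $(n-1)$-truncated mapping spaces, and a \emph{$\otimes$-functor} is a symmetric monoidal functor. A functor is a \emph{localization} if it is the Dwyer--Kan localization at the maps it inverts; no adjoint is required. We write $|\CC|$ for the classifying space of $\CC$ and $y\colon\CC\to\PSh(\CC)$ for the Yoneda embedding.

If $z$ is a minimal element of a finite poset $N$ and $U=\{x:x>z\}$, then the nerve of $N$ is the union of the nerves of $N\smallsetminus\{z\}$ and of the cone $U^\triangleleft$. We therefore have a pushout of $\infty$-categories
\begin{equation}\label{eq:poset}
N\simeq(N\smallsetminus\{z\})\amalg_UU^\triangleleft.
\end{equation}

\section{Strict dimensions}\label{sec:strict}

\subsection{Rigid categories and commutative algebras}
The mapping spaces of a rigid $\infty$-category are determined by the maps into the unit, and these form a commutative algebra. For ordinary categories this point of view appears in \cite{SSR}.

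\begin{constr}
Let $\B$ be a small rigid $\infty$-category, and let $A$ be a commutative algebra for the Day convolution on $\PSh(\B)$. We write $\B_A\subset\Mod_A(\PSh(\B))$ for the full subcategory spanned by the modules $j(b)=A\otimes y(b)$. Then $j\colon\B\to\B_A$ is an essentially surjective $\otimes$-functor, so $\B_A$ is rigid, and
\[
\Map_{\B_A}(jb,jb')\simeq A(b\otimes b'^\vee).
\]

If $F\colon\B\to\D$ is a $\otimes$-functor to a small symmetric monoidal $\infty$-category, then $F_!\colon\PSh(\B)\to\PSh(\D)$ is a $\otimes$-functor \cite[Section~4.8.1]{HA}. Its right adjoint sends the unit to a commutative algebra $A_F$ with underlying presheaf $\Map_\D(F-,\one)$.
\end{constr}

\begin{lemma}\label{lem:extend}
Every map of commutative algebras $f\colon A\to A_F$ yields a $\otimes$-functor $F_f\colon\B_A\to\D$ with $F_fj\simeq F$, such that the induced map $A\simeq\Map(j-,\one)\to\Map(F-,\one)=A_F$ is $f$.
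\end{lemma}

\begin{proof}
Let $f'\colon F_!A\to\one$ be adjoint to $f$. The $\otimes$-functor $M\mapsto\one\otimes_{F_!A}F_!M$ from $\Mod_A(\PSh(\B))$ to $\PSh(\D)$ becomes $F_!$ after precomposing with $A\otimes-$. It therefore restricts to a functor $F_f\colon\B_A\to\D$ extending $F$. The $A$-linear extension of a map $a\colon y(b)\to A$ is sent to $f'\circ F_!a$, which is adjoint to $fa$, naturally in $a$ and $b$.
\end{proof}

\subsection{A reminder on the cobordism category}
Let $\Cob$ be the $\infty$-category of oriented one-dimensional cobordisms, and let $T$ be the positive point. The \emph{cobordism hypothesis} in dimension one states that for rigid $\D$, evaluation at $T$ identifies the space of $\otimes$-functors $\Cob\to\D$ with the space of objects of $\D$; see \cite{LurTFT}, \cite{Har}, or \cite[Theorem~9.6]{AF}. We write $Z_X$ for the functor classifying a dualizable object $X$.

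The mapping spaces of $\Cob$ are disjoint unions of classifying spaces of diffeomorphism groups. In particular,
\[
\Lambda=\End_{\Cob}(\one)\simeq\coprod_{k\ge0}(BS^1)^k_{h\Sigma_k}
\]
is the free $E_\infty$-monoid on $BS^1$. Moreover, for finite sets $I$ and $J$, adding circles to permutations gives an equivalence
\begin{equation}\label{eq:cob}
\Lambda\times\operatorname{Bij}(I,J)\xrightarrow{\ \simeq\ }\Map(T^{\otimes I},T^{\otimes J}).
\end{equation}
Every object is of the form $T^{\otimes I}\otimes(T^{\otimes J})^\vee$, so this describes all mapping spaces.

Truncating the mapping spaces yields a rigid $n$-category $\Cob_n$ and a $\otimes$-functor $\pi\colon\Cob\to\Cob_n$. The equivalence \eqref{eq:cob} holds for $\Cob_n$ with $\Lambda$ replaced by $\Lambda_n=\tau_{\le n-1}\Lambda$. Explicitly, $\Lambda_1=\mathbb N$, while $\Lambda_2=\coprod_kB\Sigma_k$ is the free $E_\infty$-monoid on a point, and $\Lambda_n=\Lambda$ for $n\ge3$.

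\subsection{Strict objects}

\begin{defi}
A dualizable object $X$ of a symmetric monoidal $\infty$-category $\D$ is \emph{$n$-strict} if the $E_\infty$-map $d_X\colon\Lambda\to\End_\D(\one)$ induced by $Z_X$ factors through $\Lambda_n$ as an $E_\infty$-map.
\end{defi}

Since $\Lambda$ and $\Lambda_2$ are free, this agrees with the definition in the introduction. In particular, it depends only on the homotopy class of $d_X|_{BS^1}$.

\begin{prop}\label{prop:strict}
For a dualizable object $X\in\D$, the following are equivalent:
\begin{enumerate}
\item $X$ is $n$-strict.
\item There is a $\otimes$-functor $\Cob_n\to\D$ sending $T$ to $X$.
\item $X$ is equivalent to the image of a dualizable object under a $\otimes$-functor $\CC\to\D$ whose source is an $n$-category.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (2) implies (3). If (3) holds, then $d_X$ factors through the $(n-1)$-truncated $E_\infty$-monoid $\End_\CC(\one)$, which gives (1).

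To prove that (1) implies (2), we may assume that $\D$ is small. The $\otimes$-functor $c(S)=S\times y(\one)$ from spaces to $\PSh(\Cob)$ is left adjoint to evaluation at $\one$. Using the counit $c\Lambda\to\one$, form the pushout of commutative algebras
\[
R=\one\otimes_{c\Lambda}c\Lambda_n.
\]
A map of commutative algebras $R\to A$ is the same as a factorization of the $E_\infty$-map $\Lambda\to A(\one)$ through $\Lambda_n$. We thus get maps $R\to A_\pi$ and $R\to A_{Z_X}$.

The bar construction computing $R$ is formed objectwise, so $R(b)\simeq\Map(b,\one)\otimes_\Lambda\Lambda_n$. By \eqref{eq:cob}, the $\Lambda$-module $\Map(b,\one)$ is free on a set, and hence $R(b)$ is its $(n-1)$-truncation. This shows that $R\to A_\pi$ is an equivalence. Lemma~\ref{lem:extend} now provides $\otimes$-functors $\Cob_n\leftarrow\Cob_R\to\D$ under $\Cob$, the first of which is fully faithful and essentially surjective.
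\end{proof}

\begin{cor}\label{cor:closed}
The $n$-strict objects span a rigid full symmetric monoidal subcategory.
\end{cor}

\begin{proof}
The unit is $n$-strict. If $X$ and $Y$ are $n$-strict, then $X^\vee$ and $X\otimes Y$ lie in the image of a $\otimes$-functor $\Cob_n\times\Cob_n\to\D\times\D\xrightarrow{\otimes}\D$.
\end{proof}

\section{Attaching cells to rigid categories}\label{sec:cells}

\subsection{Adjoining a natural transformation}
For a functor $s$ with values in a symmetric monoidal $\infty$-category and a finite tuple $x=(x_i)$ of objects of its source, we abbreviate $s(x)=\bigotimes_is(x_i)$.

\begin{constr}\label{con:adjoin}
Let $\B$ be a small rigid $\infty$-category, let $U$ be a finite poset, and let $s,t\colon U\to\B$ be functors. Consider the coend
\[
V=\int^{x\in U}y\big(s(x)\otimes t(x)^\vee\big)\in\PSh(\B)
\]
and the free commutative algebra $\Sym V=\coprod_{k\ge0}(V^{\otimes k})_{h\Sigma_k}$. We set
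\[
\B[s\Rightarrow t]=\B_{\Sym V}.
\]

For any $\otimes$-functor $F\colon\B\to\D$, duality gives $\Map(V,A_F)\simeq\int_x\Map(Fsx,Ftx)$. This end is the space of natural transformations $Fs\Rightarrow Ft$ \cite[Proposition~5.1]{GHN}. For $F=j$, the inclusion $V\to\Sym V$ therefore corresponds to a natural transformation $\rho\colon js\Rightarrow jt$. Moreover, Lemma~\ref{lem:extend} shows that for every $F$ and every $\alpha\colon Fs\Rightarrow Ft$ there is a $\otimes$-functor $\B[s\Rightarrow t]\to\D$ extending $F$ and sending $\rho$ to $\alpha$.

Day convolution preserves colimits in each variable, so $V^{\otimes k}$ is the analogous coend over $U^k$. Evaluating at $b\otimes b'^\vee$ gives
\begin{equation}\label{eq:maps}
\Map(jb,jb')\simeq\coprod_{k\ge0}\bigg(\int^{x\in U^k}\Map_\B\big(b\otimes t(x),\,b'\otimes s(x)\big)\bigg)_{h\Sigma_k}.
\end{equation}
Here $\Sigma_k$ permutes the entries of $x$. The multiplication on $\Sym V\simeq\Map(j-,\one)$ is the tensor product of morphisms. Consequently, $g\colon b\otimes t(x)\to b'\otimes s(x)$ represents the partial trace over $jt(x)$ of $(\mathrm{id}\otimes\rho_x)\circ j(g)$, where $\rho_x=\bigotimes_i\rho_{x_i}$.
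\end{constr}

From now on we omit $j$ from the notation.

\subsection{A normal form}
In general, both the coend and the homotopy orbits in \eqref{eq:maps} create higher homotopy groups. We now single out a situation where neither does.

For tuples $u=(u_i)_{i\in I}$ and $v=(v_j)_{j\in J}$ in a poset $N$, let $\Match(u,v)$ be the set of bijections $\varphi\colon I\to J$ with $u_i\le v_{\varphi(i)}$ for all $i$. These are the morphisms of the free symmetric monoidal $\infty$-category $\coprod_k(N^k)_{h\Sigma_k}$ on $N$. A functor $\iota\colon N\to\K$ to a symmetric monoidal $\infty$-category thus induces maps $\Match(u,v)\to\Map(\iota u,\iota v)$, naturally in $u$ and $v$.

\begin{defi}
Let $N$ be a finite poset and let $\K$ be a small rigid $\infty$-category. A functor $\iota\colon N\to\K$ is a \emph{basis} if every object of $\K$ is equivalent to $\iota u\otimes(\iota v)^\vee$ for some tuples $u,v$, and if for all $u,v$ the map
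\[
\End_\K(\one)\times\Match(u,v)\to\Map_\K(\iota u,\iota v),\qquad(\lambda,\varphi)\mapsto\lambda\cdot\iota(\varphi)
\]
is an equivalence.
\end{defi}

This is the shape of Kelly and Laplaza's free compact closed category \cite{KL} on a poset; for free rigid objects in higher category theory see \cite{Ram}.

Fix a basis $\iota\colon N\to\K$, an \emph{upward closed} subset $U\subset N$, a small rigid $\infty$-category $\CC$, and any functor $s\colon U\to\CC$. We map $\CC$ and $\K$ to $\CC\times\K$ by inserting the unit in the other factor, and we put
\[
\E=(\CC\times\K)[s\Rightarrow\iota|_U].
\]
For tuples $u,v$ as above, call an injection $\psi\colon I\to J$ \emph{admissible} if $u_i\le v_{\psi(i)}$ for all $i\in I$ and $v_j\in U$ for all $j\notin\psi(I)$. In this case we write $v^\psi=(v_j)_{j\notin\psi(I)}$. A morphism $g\colon c\to c'\otimes s(v^\psi)$ in $\CC$ then defines a morphism in $\E$, namely
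\[
[\psi,g]\colon c\otimes\iota u\xrightarrow{g\otimes\iota(\psi)}c'\otimes s(v^\psi)\otimes\iota(v|_{\psi(I)})\xrightarrow{\ \rho\ }c'\otimes\iota(v^\psi)\otimes\iota(v|_{\psi(I)})\simeq c'\otimes\iota v.
\]

\begin{thm}\label{thm:normal}
For all $c,c'\in\CC$ and all tuples $u,v$, the assignment $(\lambda,\psi,g)\mapsto\lambda\cdot[\psi,g]$ is an equivalence
\[
\End_\K(\one)\times\coprod_{\psi\ \mathrm{admissible}}\Map_\CC\big(c,c'\otimes s(v^\psi)\big)\xrightarrow{\ \simeq\ }\Map_\E(c\otimes\iota u,c'\otimes\iota v).
\]
\end{thm}

\begin{proof}
By \eqref{eq:maps}, the target is $\coprod_k(W_k)_{h\Sigma_k}$, where
\[
W_k=\int^{x\in U^k}\Map_\K(\iota u\otimes\iota x,\iota v)\times\Map_\CC\big(c,c'\otimes s(x)\big).
\]
As $\iota$ is a basis, we have an equivalence of presheaves in $x$
\[
\Map_\K(\iota u\otimes\iota x,\iota v)\simeq\End_\K(\one)\times\coprod_\varphi\prod_{l=1}^k\Map_N(x_l,v_{\varphi(l)}),
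\]
where $\varphi$ runs through the bijections $I\amalg\{1,\dots,k\}\to J$ with $u_i\le v_{\varphi(i)}$ for all $i\in I$.

Since $U$ is upward closed, the restriction of $\Map_N(-,w)$ to $U$ is representable if $w\in U$ and empty otherwise. Let $\Phi_k$ be the set of those $\varphi$ for which $x_\varphi=(v_{\varphi(1)},\dots,v_{\varphi(k)})$ lies in $U^k$. The co-Yoneda lemma yields
\[
W_k\simeq\End_\K(\one)\times\coprod_{\varphi\in\Phi_k}\Map_\CC\big(c,c'\otimes s(x_\varphi)\big),
\]
where $(\lambda,\varphi,g)$ is represented at $x=x_\varphi$ by the pair $(\lambda\cdot\iota(\varphi),g)$.

The resulting map $\pi_0W_k\to\Phi_k$ is equivariant for the action of $\Sigma_k$ on $\Phi_k$ by precomposition. This action is free because each $\varphi$ is injective. Therefore $(W_k)_{h\Sigma_k}$ is equivalent to the union of the summands indexed by a set of orbit representatives. Restriction to $I$ identifies the orbits, for all $k$ together, with the admissible injections $\psi$, and $x_\varphi$ is an ordering of $v^\psi$.

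It remains to identify the morphism represented by $(\lambda,\varphi,g)$. By Construction~\ref{con:adjoin}, it is the partial trace over $\iota(x_\varphi)$ of $\rho_{x_\varphi}\circ(g\otimes\lambda\cdot\iota(\varphi))$. Up to a permutation of the factors, $\iota(\varphi)$ is the tensor product of $\iota(\psi)$ with the identity of $\iota(x_\varphi)$. A triangle identity for $\iota(x_\varphi)$ thus turns this partial trace into $\lambda\cdot[\psi,g]$, naturally in $\lambda$ and $g$.
\end{proof}

\begin{cor}\label{cor:truncated}
If $\CC$ and $\K$ are $n$-categories for some $n\ge1$, then so is $\E$.
\end{cor}

\begin{proof}
By duality, every mapping space of $\E$ is of the form computed in the theorem, and $(n-1)$-truncated spaces are closed under products and coproducts.
\end{proof}

\subsection{Existence of bases}
The next proposition is the only step of the construction that uses strictness.

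\begin{prop}\label{prop:basis}
Let $\D$ be a small rigid $\infty$-category, let $N$ be a finite poset, and let $f\colon N\to\D$ be a functor with $n$-strict values. Then there are a rigid $n$-category $\K$, a basis $\iota\colon N\to\K$, and a $\otimes$-functor $G\colon\K\to\D$ with $G\iota\simeq f$.
\end{prop}

\begin{proof}
We induct on the size of $N$, taking $\K$ terminal if $N$ is empty. Let $z\in N$ be minimal, let $N'=N\smallsetminus\{z\}$, and choose $\iota'\colon N'\to\K'$ and $G'$ for $f|_{N'}$. The subset $U=\{x:x>z\}$ is upward closed in $N'$, so
\[
\K=(\Cob_n\times\K')[\mathrm{const}_T\Rightarrow\iota'|_U]
\]
is a rigid $n$-category by Corollary~\ref{cor:truncated}. By \eqref{eq:poset}, the cone $\rho$ extends $\iota'$ to a functor $\iota\colon N\to\K$ with $\iota(z)=T$.

Proposition~\ref{prop:strict} provides a $\otimes$-functor $\Cob_n\to\D$ sending $T$ to $f(z)$. Tensoring it with $G'$ gives a $\otimes$-functor on $\Cob_n\times\K'$. We extend this to $G\colon\K\to\D$ by sending $\rho$ to the cone $f(z)\Rightarrow f|_U$. Another application of \eqref{eq:poset} shows $G\iota\simeq f$.

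To see that $\iota$ is a basis, note first that the condition on objects is clear. Let $u,v$ be tuples in $N$. Write $u',v'$ for the subtuples of entries in $N'$, and $I_z,J_z$ for the sets of indices of the entries equal to $z$. Theorem~\ref{thm:normal} with $c=T^{\otimes I_z}$ and $c'=T^{\otimes J_z}$, together with \eqref{eq:cob}, gives
\[
\Map_\K(\iota u,\iota v)\simeq\End_{\K'}(\one)\times\Lambda_n\times\{(\psi,\chi)\}.
\]
Here $\psi$ is an admissible injection for $u',v'$, and $\chi$ is a bijection from $I_z$ to the union of $J_z$ and the index set of $v'^\psi$. As $z$ is minimal, $(\psi,\chi)\mapsto\psi\amalg\chi$ is a bijection onto $\Match(u,v)$, and by definition $[\psi,\chi]=\iota(\psi\amalg\chi)$. For empty $u$ and $v$ we get $\End_\K(\one)\simeq\End_{\K'}(\one)\times\Lambda_n$. The displayed equivalence is therefore the one required of a basis.
\end{proof}

\section{Rigid \texorpdfstring{$\infty$}{infinity}-categories as localizations}\label{sec:loc}

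\subsection{The resolution theorem}
Let $F\colon\CC\to\D$ be a functor of $\infty$-categories. For a finite poset $Q$ and a functor $\sigma\colon Q\to\D$, we form the $\infty$-category of lifts
\[
\CC_\sigma=\Fun(Q,\CC)\times_{\Fun(Q,\D)}\{\sigma\},
\]
where the pullback is taken in $\infty$-categories. We call $F$ a \emph{resolution} if every $\CC_\sigma$ is weakly contractible. By Lemma~\ref{lem:resolution}, resolutions are localizations.

\begin{thm}\label{thm:resolution}
Let $\D$ be a small rigid $\infty$-category whose objects are $n$-strict. Every $\otimes$-functor $\CC_0\to\D$ from a small rigid $n$-category factors into $\otimes$-functors $\CC_0\to\CC\to\D$, where $\CC$ is a small rigid $n$-category and $\CC\to\D$ is a resolution.
\end{thm}

We first treat a single step of the construction.

\begin{lemma}\label{lem:step}
Let $\D$ be as in the theorem, and let $F\colon\CC\to\D$ be a $\otimes$-functor from a small rigid $n$-category. Let $P,Q$ be finite posets, let $\sigma\colon Q\to\D$, and let $\alpha\colon P\to\CC_\sigma$. Then $F$ factors as a $\otimes$-functor through a small rigid $n$-category $\CC'$ such that $|P|\to|\CC'_\sigma|$ extends over the cone $|P^\triangleleft|$.
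\end{lemma}

\begin{proof}
The functor $\alpha$ consists of a functor $s\colon P\times Q\to\CC$ and an equivalence $e\colon Fs\simeq\sigma\circ\mathrm{pr}$. Let $N=P^\triangleleft\times Q$. The cone point is initial, so $U=P\times Q$ is upward closed in $N$. Proposition~\ref{prop:basis} yields a basis $\iota\colon N\to\K$ of a rigid $n$-category, a $\otimes$-functor $G\colon\K\to\D$, and an equivalence $e'\colon G\iota\simeq\sigma\circ\mathrm{pr}$. By Corollary~\ref{cor:truncated},
\[
\CC'=(\CC\times\K)[s\Rightarrow\iota|_U]
\]
is a rigid $n$-category. We extend $F\otimes G$ to $\CC'$ by sending $\rho$ to $(e'|_U)^{-1}e$.

The pair $(\iota,e')$ now defines a functor $\beta\colon P^\triangleleft\to\CC'_\sigma$, and $\rho$ defines a natural transformation from the image of $\alpha$ to $\beta|_P$. On classifying spaces this is a homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
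Filtered colimits of symmetric monoidal $\infty$-categories are computed on underlying $\infty$-categories, and their mapping spaces are the filtered colimits of the mapping spaces. Rigid $n$-categories are therefore closed under filtered colimits.

Given $\CC_i\to\D$, well-order a set of representatives of the equivalence classes of all data $(P,Q,\sigma,\alpha\colon P\to(\CC_i)_\sigma)$. Apply Lemma~\ref{lem:step} to the image of each of them in turn, taking colimits at limit stages. Call the result $\CC_{i+1}$, and let $\CC$ be the colimit of the $\CC_i$.

The nerve of a finite poset is a finite simplicial set. Hence every functor $P\times Q\to\CC$ factors through some $\CC_i$, and so every $\alpha\colon P\to\CC_\sigma$ factors through some $(\CC_i)_\sigma$ up to equivalence. By construction, $|\alpha|$ then extends over the cone. Lemma~\ref{lem:contractible} shows that $\CC_\sigma$ is weakly contractible.
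\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Localizations are essentially surjective, so the condition is necessary by Proposition~\ref{prop:strict}. For sufficiency, apply Theorem~\ref{thm:resolution} with $\CC_0$ terminal.
\end{proof}

\subsection{The homotopy theory of rigid \texorpdfstring{$3$}{3}-categories}
Let $\Rig$ be the $\infty$-category of small rigid $\infty$-categories and $\otimes$-functors. It has limits, and these are computed on underlying $\infty$-categories, because dualizability in a limit can be tested componentwise \cite[Proposition~4.6.1.11]{HA}.

Let $\RigRel_3\subset\Fun([1],\Rig)$ be the full subcategory of localizations $\CC\to\D$ for which $\CC$ is a $3$-category. Its objects can equivalently be viewed as rigid $3$-categories with a saturated class of weak equivalences that is stable under tensor products. Theorem~\ref{B} follows from Lemma~\ref{lem:resolution} and the next statement.

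\begin{thm}\label{thm:three}
The target functor $\RigRel_3\to\Rig$ is a resolution.
\end{thm}

The proof uses a version of Theorem~\ref{thm:resolution} for diagrams.

\begin{lemma}\label{lem:diagram}
For every finite poset $Q$ and every $X\colon Q\to\Rig$, there are a diagram $R\colon Q\to\Rig$ of $3$-categories and a map $R\to X$ that is objectwise a resolution.
\end{lemma}

\begin{proof}
We construct $R$ by descending induction, so that each map
\[
m_z\colon R_z\to X_z\times_{\lim_{q>z}X_q}\lim\nolimits_{q>z}R_q
\]
is a resolution. This is possible by Theorem~\ref{thm:resolution}, since the target is rigid and every dualizable object is $3$-strict. By \eqref{eq:poset}, these choices assemble into a map of diagrams.

If $U\subset Q$ is upward closed, then removing minimal elements one at a time and using \eqref{eq:poset} writes $\lim_UR\to\lim_UX$ as a finite composite of base changes of the maps $m_q$ with $q\in U$. It is thus a resolution by Lemma~\ref{lem:resolution}. Finally, $R_z\to X_z$ is the composite of $m_z$ with a base change of this map for $U=\{q:q>z\}$.
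\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $\sigma\colon Q\to\Rig$. Lemma~\ref{lem:diagram} gives an objectwise resolution $C'\to\sigma$ by $3$-categories, which is an object of $(\RigRel_3)_\sigma$.

Let $\alpha$ be a functor from a finite poset $P$ to $(\RigRel_3)_\sigma$. It amounts to a diagram $C\colon P\times Q\to\Rig$ of $3$-categories with an objectwise localization $C\to\sigma\circ\mathrm{pr}$. Use Lemma~\ref{lem:diagram} again to choose an objectwise resolution by $3$-categories
\[
R\to C\times_{\sigma\circ\mathrm{pr}}(C'\circ\mathrm{pr}).
\]
By Lemma~\ref{lem:resolution}, $R\to C$ is objectwise a resolution, and $R\to\sigma\circ\mathrm{pr}$ is objectwise a localization. So $R$ defines a functor $P\to(\RigRel_3)_\sigma$ that maps both to $\alpha$ and to the constant functor at $C'$. Hence $|\alpha|$ is null-homotopic, and we conclude by Lemma~\ref{lem:contractible}.
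\end{proof}

\begin{warn}
For $n\le2$, Theorem~\ref{A} only identifies the essential image of localization, and we do not claim an equivalence of homotopy theories. The above argument does not apply because factorizations of $d_X$ through $\Lambda_n$ need not be unique, so it is not clear that strictness passes to pullbacks.
\end{warn}

\section{Applications to stable homotopy theory}\label{sec:app}

\subsection{\texorpdfstring{$K$}{K}-theory of categories with duals}
If $\CC$ is a small rigid $\infty$-category, then the evaluation maps show that the $E_\infty$-monoid $|\CC|$ is grouplike. Its \emph{$K$-theory} is the corresponding connective spectrum $K(\CC)$. Conversely, $\Omega^\infty$ identifies connective spectra with the full subcategory of $\Rig$ spanned by the $\infty$-groupoids.

\begin{constr}
Consider the object $1$ of the rigid $\infty$-groupoid $\Omega^\infty\mathbb S$. The restriction of $d_1$ to $BS^1$ is a map to $\End(\one)=\Omega^{\infty+1}\mathbb S$, and we write
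\[
\theta\colon\Sigma\Sigma^\infty_+BS^1\to\mathbb S
\]
for its adjoint. Under the equivalence $K(\Cob)\simeq\mathbb S$ given by the cobordism hypothesis, $\theta$ is induced by the inclusion of the closed cobordisms. Up to sign it is the circle transfer \cite{Gia}. In particular, it restricts to the Hopf map $\eta$ on $\Sigma\mathbb S$, and its cofibre is $\Sigma^2\mathbb{CP}^\infty_{-1}$; see also \cite{Ste}.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{C}]
A $\otimes$-functor $\CC\to\Omega^\infty E$ is a localization if and only if it induces an equivalence $K(\CC)\simeq E$. By Theorem~\ref{A}, the spectrum $E$ is therefore realized by a rigid $n$-category if and only if every $x\in\Omega^\infty E$ is $n$-strict.

As $\End(\one)=\Omega^{\infty+1}E$ is grouplike, $d_x$ corresponds to a map of spectra from the group completion of $\Lambda$ to $\Sigma^{-1}E$. By naturality, this map is $\Sigma^{-1}(x\theta)$. The first two statements follow because $\Lambda\to\Lambda_2\to\Lambda_1$ group completes to $\Sigma^\infty_+BS^1\to\mathbb S\to H\mathbb Z$.

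The functor $K$ on rigid $3$-categories is the base change of $\RigRel_3\to\Rig$ along the inclusion of connective spectra. It is thus a localization by Theorem~\ref{thm:three} and Lemma~\ref{lem:resolution}.
\end{proof}

\begin{ex}
We have $x\theta=0$ for all $x$ if $\pi_0E=0$. The same holds if $E$ is an $MU$-module, since then $x$ factors through $MU$ and $MU^{-1}(\mathbb{CP}^\infty)=0$. All such connective spectra are $K$-theory spectra of compact closed categories.
\end{ex}

\begin{ex}
If $x\theta$ factors through $\Sigma H\mathbb Z$, then so does $\eta x$, and hence $\eta^2x=0$. This excludes $\mathbb S$, $ko$, and $\mathit{tmf}$.

If $\theta$ factored through $\Sigma\mathbb S$, then it would vanish $3$-locally, and the bottom cell would split off $\mathbb{CP}^\infty_{-1}$ at $3$. This is impossible because $P^1$ is non-zero on the Thom class. So no rigid $2$-category has $K$-theory $\mathbb S$.
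\end{ex}

\subsection{Strict finite spectra}
The dimension of a finite spectrum $X$ is its Euler characteristic $\chi(X)\in\pi_0\mathbb S=\mathbb Z$ \cite{DP}.

\begin{prop}\label{prop:finite}
Every finite spectrum is $2$-strict. It is $1$-strict if and only if its Euler characteristic is $0$ or $1$.
\end{prop}

\begin{proof}
For the first statement, it suffices that the reduced stable cohomotopy group $\tilde\pi^0(BS^1)$ vanishes. This is a known consequence of the Segal conjecture \cite{Car}, which identifies $\tilde\pi^0(BC_{p^k})$ with the $p$-completed augmentation ideal $I_k$ of the Burnside ring of $C_{p^k}$. Indeed, the positive stable stems are finite and $BC_{p^\infty}\to BS^1$ is a $p$-adic equivalence, so $\tilde\pi^0(BS^1)\cong\prod_p\lim_kI_k$. Every non-trivial orbit of $C_{p^{k+1}}$ restricts to $p$ copies of an orbit of $C_{p^k}$. Thus $I_{k+1}$ maps into $pI_k$, and the limit is zero.

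It follows that $1$-strictness of $X$ depends only on $\chi=\chi(X)$. The spectra $0$ and $\mathbb S$ are images of dualizable objects under the $\otimes$-functor $\Sigma^\infty$ on finite pointed sets. So $\chi\in\{0,1\}$ is sufficient by Proposition~\ref{prop:strict}.

Conversely, let $X$ be $1$-strict. The $E_\infty$-map $\Lambda_2\to(\Omega^\infty\mathbb S,\cdot)$ classifying $\chi$ then factors through $\mathbb N$. Its restriction to $B\Sigma_2$ is the total power operation $P(\chi)\in\pi^0(B\Sigma_2)$, which must therefore be the constant $\chi^2$.

Let $\tau\in\pi^0(B\Sigma_2)$ be the transfer of $1$. We have $P(0)=0$, $P(1)=1$, and $P(a+b)=P(a)+P(b)+ab\tau$ \cite[Chapter~VIII]{BMMS}. Hence $P(\chi)=\chi+\binom\chi2\tau$ for every integer $\chi$, and we conclude
\[
\tbinom\chi2(\tau-2)=0.
\]
The image of $\tau-2$ in $\tilde K^0(B\Sigma_2)\cong\mathbb Z_2$ is the reduced class of the sign representation, which has infinite order. So $\chi(\chi-1)=0$.
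\end{proof}

By Theorem~\ref{A}, finite spectra are therefore a localization of a rigid $2$-category, but not of a compact closed category.

\begin{cor}\label{cor:sum}
Let $X$ be a dualizable object of a stable presentably symmetric monoidal $\infty$-category. Then $X\oplus\Sigma X$ is $1$-strict.
\end{cor}

\begin{proof}
We have $X\oplus\Sigma X\simeq X\otimes Y$, where $Y$ is the image of $\mathbb S\oplus\Sigma\mathbb S$ under the unit $\otimes$-functor from $\Sp$. By Proposition~\ref{prop:finite}, $d_Y|_{BS^1}$ is homotopic to the constant map at $0$. The cobordism hypothesis gives $Z_{X\otimes Y}\simeq Z_X\otimes Z_Y$. So $d_{X\otimes Y}|_{BS^1}$ is the pointwise product of $d_X|_{BS^1}$ and $d_Y|_{BS^1}$, and hence also constant at $0$. It therefore agrees with the corresponding map for the zero object, which is $1$-strict.
\end{proof}

\subsection{Model categories with strict duals}
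Recall that a stable presentably symmetric monoidal $\infty$-category is \emph{rigidly compactly generated} if it is compactly generated and its compact objects are exactly the dualizable ones.

\begin{thm}\label{thm:model}
Every such $\infty$-category $\mathscr X$ is presented by a simplicial, combinatorial, left proper symmetric monoidal model category with cofibrant unit in which each $1$-strict object has a strictly dualizable representative.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:closed}, the $1$-strict objects span an essentially small rigid subcategory $\D\subset\mathscr X$. Theorem~\ref{A} provides a compact closed category $\CC$ and a symmetric monoidal localization $F\colon\CC\to\D$. Let $L\colon\PSh(\CC)\to\mathscr X$ be the colimit-preserving $\otimes$-functor extending $F$. Its right adjoint is the composite
\[
\mathscr X\to\PSh(\mathscr X^\omega)\to\PSh(\D)\xrightarrow{F^*}\PSh(\CC),
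\]
where $\mathscr X^\omega$ denotes the compact objects. The first functor is fully faithful by compact generation. The second is an equivalence, since every compact object is a retract of an object of $\D$ by Corollary~\ref{cor:sum}. The third is fully faithful because $F$ is a localization. Thus $L$ is an accessible symmetric monoidal Bousfield localization.

Now equip the simplicial presheaves on the ordinary category $\CC$ with the projective model structure and Day convolution. The generating (acyclic) cofibrations are the products of representables with generating (acyclic) cofibrations of simplicial sets, and $y(c)\otimes y(c')\cong y(c\otimes c')$. So this is a simplicial symmetric monoidal model category with cofibrant unit. It is combinatorial and left proper, and its generating cofibrations have cofibrant sources. Its underlying $\infty$-category is $\PSh(\CC)$ \cite[Proposition~4.2.4.4]{HTT}. The induced tensor product preserves colimits in each variable and makes $y$ a $\otimes$-functor, so it is Day convolution \cite[Corollary~4.8.1.12]{HA}.

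For a model category with these properties, \cite[Proposition~2.3]{NS} realizes any accessible symmetric monoidal Bousfield localization of the underlying $\infty$-category by a left Bousfield localization that is again simplicial, combinatorial, left proper, and symmetric monoidal. We apply this to $L$. The cofibrations do not change, so $y(c)$ is cofibrant with cofibrant dual $y(c^\vee)$, and it represents $F(c)$. As $F$ is essentially surjective, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
For a symmetric monoidal model category with cofibrant unit, the localization functor is a $\otimes$-functor on the ordinary category of cofibrant objects. Strictly dualizable objects are therefore $1$-strict by Proposition~\ref{prop:strict}. Since dualizable spectra are finite, the first statement follows from Proposition~\ref{prop:finite}. The remaining statements follow from Theorem~\ref{thm:model}, combined with Proposition~\ref{prop:finite} and Corollary~\ref{cor:sum}.
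\end{proof}

\appendix
\section{Generalities on resolutions}

The following two lemmas also apply to large $\infty$-categories, by passing to a larger universe. The first part of Lemma~\ref{lem:resolution} is a variant of a criterion of Hinich \cite[Section~1.3]{Hin}.

\begin{lemma}\label{lem:contractible}
An $\infty$-category $\mathscr Y$ is weakly contractible provided that for every finite poset $P$ and every functor $P\to\mathscr Y$, the map $|P|\to|\mathscr Y|$ extends over $|P^\triangleleft|$.
\end{lemma}

\begin{proof}
The case $P=\varnothing$ shows that $\mathscr Y$ is non-empty. View $\mathscr Y$ as a simplicial set. By simplicial approximation, every map $S^d\to|\mathscr Y|$ is homotopic to the realization of a simplicial map $\operatorname{sd}^l\partial\Delta^{d+1}\to\mathscr Y$ for some $l\ge1$. The source of this map is the nerve of a finite poset.
\end{proof}

\begin{lemma}\label{lem:resolution}
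\begin{enumerate}
\item Every resolution is a localization.
\item Resolutions are stable under base change and composition.
\item If $F\colon\CC\to\D$ is a resolution and $G\colon\D\to\E$ is a localization, then $GF$ is a localization.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the class of maps inverted by a resolution $F\colon\CC\to\D$, and let $\Fun([m],\CC)^W$ be the wide subcategory of objectwise $W$-maps. This maps to the $\infty$-groupoid $\Map([m],\D)$ with fibres $\CC_\sigma$. An $\infty$-category over an $\infty$-groupoid is the colimit of its fibres, and $|-|$ preserves colimits. Hence
\[
|\Fun([m],\CC)^W|\to\Map([m],\D)
\]
is an equivalence for all $m$. The left hand sides form the Rezk nerve of $(\CC,W)$. By Mazel-Gee's theorem \cite[Theorem~3.8]{MG}, the complete Segal space generated by the Rezk nerve is that of $\CC[W^{-1}]$. Thus $\CC[W^{-1}]\to\D$ is an equivalence.

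(2) Base change does not alter the $\infty$-categories of lifts. Next, let $\CC\to\D\to\E$ be resolutions and let $\sigma\colon Q\to\E$. Products of finite posets are finite posets, so $\Fun(Q,\CC)\to\Fun(Q,\D)$ is a resolution, and hence so is its base change $\CC_\sigma\to\D_\sigma$. By (1), we get $|\CC_\sigma|\simeq|\D_\sigma|\simeq *$.

(3) Restriction along $GF$ is fully faithful by (1). Let $H$ be a functor on $\CC$ that inverts all maps inverted by $GF$. By (1), we can write $H\simeq H'F$. Taking $Q=[1]$ shows that every arrow of $\D$ is equivalent to the image of an arrow of $\CC$. So $H'$ inverts all maps inverted by $G$, and it factors through $G$.
\end{proof}

\end{document}
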